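\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lr}{\mathrm{lr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
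\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{On the Structure of Tame Finite Group Schemes in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite group schemes with tame principal block over
an algebraically closed field of characteristic 2, the characteristic
left open by the classification of Farnsteiner and Skowro\'nski.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic 2.
Algebras and modules are finite dimensional. A \emph{group} is a finite
group scheme $G$ over $k$. We write $kG$ for its cocommutative Hopf
algebra, $B_0(G)$ for the principal block of $kG$, and $G_{\lr}$ for
its largest linearly reductive normal subgroup.

By Drozd's theorem \cite{Dr}, an algebra is of finite type, tame or
wild. We call it \emph{non-wild} in the first two cases. The principal
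block of an ordinary finite group is tame exactly when the Sylow
2-subgroups are dihedral, semidihedral or generalized quaternion
\cite{BD}. Group schemes of finite representation type were described
by Farnsteiner and Voigt \cite{FV}. In odd characteristic, the tame
ones were classified by Farnsteiner and Skowro\'nski for restricted Lie
algebras \cite{FS1} and infinitesimal groups \cite{FS2}, and by
Farnsteiner in general \cite{F1}. In characteristic 0, Huang and Liu
\cite{HL} classified the tame graded basic Hopf algebras, and Yu and
Liu \cite{YL} studied the graded ones with the dual Chevalley property.

The work on tame group schemes leaves out characteristic 2. As Bergh,
Erdmann, Plavnik and Witherspoon point out in \cite[Section 2]{BEPW},
no general classification is available there even for restricted Lie
algebras. Individual examples are known. One is the restricted Lie
algebra $\fo$ of dimension 5 generated by the simple Lie algebra of
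dimension 3, which was shown to be tame in \cite{ABDF}.

\begin{problem}
Determine the finite group schemes in characteristic 2 whose principal
block is tame.
\end{problem}

We solve this problem. Since $B_0(G)\cong B_0(G/G_{\lr})$, one may
assume $G_{\lr}=1$. Call a unipotent group $P$ \emph{small} if the
algebra $kP$ is generated by one element or if $P/[P,P]$ has order 4.
By Taussky's theorem \cite{T}, the small ordinary 2-groups are the
cyclic, dihedral, semidihedral and generalized quaternion groups. Let
$J_P$ be the augmentation ideal of $kP$, and let $O_1$ be the group of
height one with Lie algebra $\fo$. We prove in Theorem \ref{main} that
$B_0(G)$ is non-wild if and only if one of the following holds.

\smallskip
(I) $G$ has a small unipotent subgroup $P$ such that the trivial module
is a direct summand of $kG\otimes_{kP}k$.

(II) $G=U\rtimes M$ with $U$ unipotent and $M$ diagonalizable, and
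$J_U$ is generated by two weight vectors $x,y$ of distinct weights such
that $xy+yx$ and $x^2+y^2$ lie in $J_U^3$.

(III) $G$ has a perfect normal subgroup $N$ of height one with
$N/Z(N)\cong O_1$ and $C_G(N)=Z(N)$, and $C_G(\mu)/\mu$ satisfies (I)
or (II). Here $\mu\cong\mu_2$ is the subgroup of $N$ defined in
Subsection \ref{transfer}.

\smallskip
Condition (I) extends the answer for ordinary groups. Under (II), the
algebra $kG$ can be tame although $kU$ is wild. Wild algebras with tame
coverings in characteristic 2 were found by Geiss and de la Pe\~na
\cite{GP}. Under (III), the group $G^0$ is not solvable.

The main idea is taken from \cite{HL}. One presents the Hopf algebra by
a covering quiver, observes that tameness allows only two arrows at
each vertex, and lets the comultiplication decide which relations can
occur. Our algebras need be neither basic nor graded, so most of the
work lies in bringing an arbitrary group within reach of this argument.
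We do not use any classification of simple Lie algebras, beyond the
elementary one in dimension 3.

Section 2 collects known facts and two criteria for wildness. Section 3
analyses the quadratic relations of a unipotent group. Section 4 treats
the groups with solvable identity component, and Section 5 reduces the
general case to them.

\section{Preliminaries}

We begin with standard results on representation type.

\begin{lemma}\label{type}
Let $A$ be an algebra.

\emph{(1)} If $A$ is non-wild, so are its factor algebras. If the
radically graded algebra $\gr A$ is non-wild, so is $A$ \cite{Ge}.

\emph{(2)} Let $A\subset A'$, and let every $A'$-module $Y$ be a direct
summand of $A'\otimes_AY$. If $A$ is non-wild, or of finite type, then
so is $A'$ \cite{DS2}.

\emph{(3)} The factor algebras of $k\langle x,y\rangle/(x^2,y^2)$
\cite{Ri} and of clannish algebras \cite{CB} are non-wild.

\emph{(4)} Let $A$ be non-wild, and let a Galois covering of $A$ be
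given by a quiver with relations. Then the Tits form
\[
q(d)=\sum_{i}d_i^2-\sum_{\text{arrows } i\to j}d_id_j
+\sum_{\text{relations } i\to j}d_id_j
\]
is non-negative on all finitely supported vectors $d\geq0$
\cite{DS1,Pe}.
\end{lemma}

A non-empty quiver is \emph{$2$-regular} if exactly two arrows start
and exactly two arrows end at each vertex. For a simple module $S$ with
projective cover $P(S)$, let $r(S)$ be the length of
$\rad^2P(S)/\rad^3P(S)$.

\begin{lemma}\label{wild}
\emph{(1)} If the quiver of $A$ has a $2$-regular subquiver $\Delta$,
then $A$ is not of finite type. If moreover some arrow not in $\Delta$
starts or ends at a vertex of $\Delta$, then $A$ is wild.

\emph{(2)} If the quiver of $A$ is $2$-regular with $n$ vertices and
$\sum_S r(S)>2n$, then $A$ is wild.
\end{lemma}

\begin{proof}
(1) The separated quiver of $\Delta$ is a disjoint union of cycles.
After adding an edge, one component is neither Dynkin nor Euclidean.

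(2) We may assume that $A$ is basic and $\rad^3A=0$. Then $A$ is graded
by path length and has $4n-\sum r(S)$ quadratic relations. On the
corresponding $\Z$-covering, let $d$ take the values $1,2,1$ at the
vertices of degrees $0,1,2$, and $0$ elsewhere. Then
$q(d)=6n-8n+4n-\sum r(S)<0$.
\end{proof}

We use \cite{DG} for the structure of groups. Thus
$G=G^0\rtimes G(k)$, and $G$ is \emph{constant} if $G^0=1$. We write
$\Z_2$ for the constant group of order 2. For a restricted Lie algebra
$\fg$, put $\cV(\fg)=\{x\in\fg\mid x^{[2]}=0\}$. The complexity of a
group is that of its trivial module.

\begin{lemma}\label{groups}
\emph{(1)} If $N$ is normal in $G$, then $B_0(G/N)$ is a factor algebra
of $B_0(G)$. They are isomorphic if $N$ is linearly reductive.

\emph{(2)} If $B_0(G)$ is non-wild, then all subgroups of all factor
groups of $G$ have complexity at most $2$ \cite{F2}. A group of height
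one with Lie algebra $\fg$ has complexity $\dim\cV(\fg)$ \cite{SFB}. A
commutative unipotent group $E$ has complexity $\dim J_E/J_E^2$.

\emph{(3)} $G$ is linearly reductive if and only if $G^0$ is
multiplicative and $|G(k)|$ is odd, if and only if $G$ contains neither
$\alpha_2$ nor $\Z_2$. In $\GL_2$, linearly reductive finite subgroups
are diagonalizable and infinitesimal subgroups are solvable.

\emph{(4)} A trigonalizable group has the form $U\rtimes M$ with $U$
unipotent and $M$ diagonalizable.

\emph{(5)} Let $Z\subset R$ be normal subgroups of $G$, with $Z$
infinitesimal, unipotent and central in $R$, and $R/Z$ linearly
reductive. Then $R=Z\times R'$ with $R'$ normal in $G$.
\end{lemma}

The statements on $\GL_2$ hold because groups of odd order have no
simple modules of dimension 2, and because $\mathfrak{gl}_2$ is
solvable. In (5), the complement is unique over every base, and is
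therefore normal.

A minimal normal subgroup $N$ of $G$ contained in $G^0$ equals its
Frobenius kernel. Suppose that it is commutative. The span of the
elements $x^{[2]}$, $x\in\Lie N$, is $G$-stable. Hence $N$ is
multiplicative, or $N\cong\alpha_2^m$ and $\Lie N$ is a simple
$G$-module. If $B_0(G)$ is non-wild, then $m\leq2$.

\section{Some Quadratic Relations}

Let $U$ be a unipotent group. Put $J=J_U$ and $L=J/J^2$, and let
$\mathcal R$ be the kernel of the multiplication
$L\otimes L\to J^2/J^3$. Then $H^1(U,k)=L^*$, and the kernel of the cup
product $L^*\otimes L^*\to H^2(U,k)$ is
$\mathcal R^\perp=(J^2/J^3)^*$.

\begin{lemma}\label{small}
\emph{(1)} $\mathcal R$ consists of symmetric tensors.

\emph{(2)} Let $L$ have a basis $x,y$, and put
$\sigma=x\otimes y+y\otimes x$. Then $U$ is small if and only if
$\mathcal R+k\sigma$ is the space of all symmetric tensors, if and only
if $\ell^2\neq0$ for all nonzero $\ell\in H^1(U,k)$.

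\emph{(3)} If $U$ is small, then $kU$ is non-wild.
\end{lemma}

\begin{proof}
(1) In the Hopf algebra $\gr kU$, the space $L$ is primitive. For
$u,v\in L$, the component of $\Delta(uv)$ in $L\otimes L$ is
$u\otimes v+v\otimes u$. So every relation equals its flip.

(2) The algebra of $U/[U,U]$ is a local commutative Hopf algebra with
two generators. It therefore has the form
$k[x_1,x_2]/(x_1^{2^a},x_2^{2^b})$ with $a,b\geq1$. Its second radical
layer is $(L\otimes L)/(\mathcal R+k\sigma)$, and this has dimension 1
exactly when $a=b=1$. This gives the first equivalence. The linear
forms on symmetric tensors that vanish on $\sigma$ are the restrictions
of the forms $\ell\otimes\ell$. This gives the second.

(3) If $\dim L\leq1$, then $kU$ is uniserial. Otherwise $\dim L=2$. By
(2), $\mathcal R$ contains the kernel of a linear form $\lambda$ on
symmetric tensors with $\lambda(\sigma)\neq0$. The quadratic form
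$v\mapsto\lambda(v\otimes v)$ is non-degenerate, so $L$ has a basis of
isotropic vectors. Thus $\gr kU$ is a factor algebra of
$k\langle x,y\rangle/(x^2,y^2)$.
\end{proof}

If an algebra $\Lambda$ is graded by a finite abelian group $X$, let
$\Lambda\#X$ be the smash product whose modules are the $X$-graded
$\Lambda$-modules. Each of them is a direct summand of the sum of its
shifts. So $\Lambda\#X$ is non-wild whenever $\Lambda$ is, by Lemma
\ref{type}(2).

Now let the algebra $kU$ be $X$-graded, with $J$ homogeneous. The
quiver of $kU\#X$ is a covering quiver as in \cite{HL}. Its vertices
are the elements $\gamma\in X$, and each element of degree $w$ in a
homogeneous basis of $L$ gives the arrows $\gamma\to\gamma+w$. Shifts
permute the blocks transitively, so all blocks have the same
representation type. For example, $k(U\rtimes M)=kU\#X$ when $M$ is
diagonalizable with character group $X$.

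\begin{proposition}\label{cover}
$kU\#X$ is non-wild if and only if $U$ is small or the following holds.

\smallskip
$(*)$ $J$ is generated by two homogeneous elements $x,y$ of distinct
degrees such that $xy+yx$ and $x^2+y^2$ lie in $J^3$.
\end{proposition}

\begin{proof}
``$\Longleftarrow$'' For small $U$, apply Lemma \ref{small}(3). Assume
$(*)$, and let $x,y$ have degrees $\alpha,\beta$. If
$2\alpha\neq2\beta$, then $x^2,y^2\in J^3$ and $U$ is small. So let
$\tau=\alpha-\beta$ have order 2. It suffices to treat $\gr(kU)\#X$.

Let $Y$ be a graded $\gr(kU)$-module. For each coset
$c=\{\gamma,\gamma+\tau\}$, put $Y_c=Y_\gamma\oplus Y_{\gamma+\tau}$,
and let $\epsilon_c$ be the projection onto one summand. The maps
$a=x+y\colon Y_c\to Y_{c+\alpha}$ and the $\epsilon_c$ determine $Y$.
The two relations in $(*)$ are the homogeneous components of $a^2=0$.
Hence $\gr(kU)\#X$ is a factor algebra of the algebra with vertices
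$c$, arrows $a\colon c\to c+\alpha$, special loops
$\epsilon_c=\epsilon_c^2$, and relations $a^2=0$. This algebra is
clannish.

``$\Longrightarrow$'' Suppose that $U$ is not small. By Lemma
\ref{wild}, $\dim L=2$ and $\dim\mathcal R\geq2$. By Lemma \ref{small},
for a homogeneous basis $x,y$ of $L$, the space $\mathcal R$ is spanned
by $\sigma$ and a nonzero tensor $s\,x\otimes x+t\,y\otimes y$. If
$st\neq0$ and $\deg x\neq\deg y$, rescaling gives $(*)$. Otherwise, a
homogeneous change of basis gives
\[
kU/J^3=k[x,y]/\big(y^2,(x,y)^3\big).
\]
We show that this is impossible. The $\Z^2$-covering of this algebra is
also a Galois covering of each block of $(kU/J^3)\#X$. Consider a
vector $d$ supported in total degrees $0,1,2$, with entries
$a_j,b_j,c_j$ at the vertices of $y$-degree $j$. Then
\[
q(d)=\sum_j\big(a_j^2+b_j^2+c_j^2-b_j(a_j+a_{j-1}+c_j+c_{j+1})
+a_j(c_{j+1}+c_{j+2})\big).
\]
Take $(a_0,a_1,a_2)=(4,4,2)$, $(c_{-1},c_0,c_1)=(2,4,4)$ and
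$(b_{-2},\dots,b_3)=(1,3,6,6,3,1)$, with all other entries zero. Then
$q(d)=36+92+36-184+16=-4$, contrary to Lemma \ref{type}(4).
\end{proof}

\section{Classification--Solvable Case}

In this section $G^0$ is solvable. Besides the constant and the
trigonalizable groups, one further class appears. It is modelled on the
symmetric group of degree 4.

\subsection{Octahedral groups}
Let $U$ be a unipotent normal subgroup of $G$. Assume that $Q=G/U$ has
a diagonalizable subgroup $D$ of index 2 and a unipotent subgroup $C$
of order 2. Let $P$ be the preimage of $C$ in $G$, and put
\[
\Sigma=kG\otimes_{kP}k,\qquad V=J_U/J_U^2.
\]
We call $G$ \emph{octahedral} if these data can be chosen so that $V$
is a simple $Q$-module of dimension 2. Note that the simple $G$-modules
are the simple $Q$-modules.

\begin{lemma}\label{oct}
\emph{(1)} A simple $Q$-module is either one-dimensional, or
two-dimensional and projective. The module $\Sigma$ is the direct sum
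of the simple modules, each taken once. The socle of a $Q$-module $Y$
has length $\dim Y^C$.

\emph{(2)} If $S$ is simple of dimension $2$, then
$\Ext^i_G(\Sigma,S)\cong H^i(U,k)$.

\emph{(3)} If $V$ is simple of dimension $2$, then $\dim H^1(P,k)=2$
and the quiver of $kG$ is $2$-regular.
\end{lemma}

\begin{proof}
(1) We have $kQ=kC\otimes kD$. For a character $\chi$ of $D$, the
module $kQ\otimes_{kD}\chi$ is therefore projective, and free of rank
one over $kC$. Every simple module is a quotient of such a module. So
every indecomposable projective has dimension 2, and
$\dim\Hom_Q(\Sigma,S)=\dim S^C=1$ for all simple $S$. The top of
$\Sigma$ thus has dimension $\sum_S\dim S=|Q|/2=\dim\Sigma$. Hence
$\Sigma$ is as claimed, and the last assertion follows from
$\Hom_Q(\Sigma,Y)=Y^C$.

(2) We have $\Ext^i_G(\Sigma,S)=H^i(P,S)$, and $S|_P$ is coinduced from
the trivial $U$-module.

(3) The inflation--restriction sequence
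\begin{equation}\label{five}
0\to H^1(C,k)\to H^1(P,k)\to(V^*)^C\to H^2(C,k)\to H^2(P,k)
\end{equation}
gives $\dim H^1(P,k)\leq2$. On the other hand,
$H^1(P,k)=\Ext^1_G(\Sigma,k)$. The one-dimensional summands of $\Sigma$
contribute $\Ext^1_Q(\Sigma,k)=H^1(C,k)\neq0$. The summand $V^*$ is
projective over $Q$, so it contributes
$\Ext_G^1(V^*,k)=\Hom_Q(V\otimes V^*,k)\neq0$. Hence
$\dim H^1(P,k)=2$. The number of arrows ending at $S$ is
$\dim H^1(P,S)$. This is 2 for $\dim S=1$, and by (2) also for
$\dim S=2$. Duality gives the same for the arrows starting at $S$.
\end{proof}

\begin{lemma}\label{octwild}
Let $G$ be octahedral, and suppose that $P$ is not small. Then
$r(S)\geq2$ if $\dim S=2$, and $r(S)\geq3$ if $\dim S=1$. In
particular, $B_0(G)$ is wild.
\end{lemma}

\begin{proof}
By Lemma \ref{small}, some nonzero class in $H^1(P,k)$ has square zero.
The last map in \eqref{five} is injective because $\dim H^1(P,k)=2$,
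and $H^*(C,k)$ is a polynomial ring. So this class is not inflated from
$C$. Its restriction is a nonzero $\ell\in(V^*)^C$ with $\ell^2=0$ in
$H^2(U,k)$.

Let $\dim S=2$. The number $4-r(S)$ of quadratic relations starting at
$S$ is the dimension of the span of the Yoneda products of degree one
classes in $\Ext^2_G(S,\Sigma)\cong\Ext^2_G(\Sigma,S^*)$. The
isomorphism of Lemma \ref{oct}(2) factors through restriction to $U$,
which acts trivially on all simple modules. So it maps this span into
$H^1(U,k)\cdot H^1(U,k)$. The latter has dimension at most 2, since
$\ell^2=0$. Thus $r(S)\geq2$.

Let $S=\chi$ be one-dimensional. Put $J=J_U$, $\Lambda_2=J^2/J^3$,
$Y=P(\chi)$ and $\bar Y=Y/JY$. The $Q$-module $\bar Y$ is uniserial,
with top $\chi$ and one-dimensional socle $\chi'$. As $Y$ is free over
$kU$,
\[
JY/J^2Y\cong(V\otimes\chi)\oplus(V\otimes\chi'),\qquad
J^2Y/J^3Y\cong\Lambda_2\otimes\bar Y.
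\]
The space $\Lambda_2^*\subset V^*\otimes V^*$ contains
$\ell\otimes\ell$ and the skew tensor, both fixed by $C$. By Lemma
\ref{oct}(1), the top $T$ of $\Lambda_2\otimes\chi$ has length at least
2. Let $Y_3$ be the kernel of $J^2Y\to\Lambda_2\otimes\chi\to T$. Then
$Y/Y_3$ has length at least 6.

Put $Y_1=\rad Y$ and $Y_2=JY_1$. The $Q$-module $Y_1/Y_2$ has
composition factors $\chi'$ and $V\otimes\chi$. The second is
projective, so $Y_1/Y_2$ is semisimple. Next, $JY_2=J^2Y_1\subset Y_3$.
So $Y_2/Y_3$ is a $Q$-module, and it is an extension of the projective
module $V\otimes\chi'$ by $T$. It is semisimple as well. Hence $Y/Y_3$
has Loewy length at most 3. Its first two radical layers have lengths
at most 1 and 2, so $r(\chi)\geq3$. Now apply Lemma \ref{wild}(2).
\end{proof}

\subsection{The structure of non-wild groups}

\begin{proposition}\label{structure}
Let $G^0$ be solvable, $G_{\lr}=1$ and $B_0(G)$ non-wild. Then $G$ is
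constant, trigonalizable or octahedral.
\end{proposition}

\begin{proof}
We use induction on $|G|$, and assume $G^0\neq1$. Choose a minimal
normal subgroup $N\subset G^0$. Then $N\cong\alpha_2^m$ with $m\leq2$.
Put $V=\Lie N$, $Q=G/N$ and $K=Q_{\lr}$. The induction hypothesis
applies to $Q/K$.

Suppose first that $K=1$ and $Q$ is not constant. If $Q$ is
trigonalizable, so is $G$. If $Q$ is octahedral, let $U$ be the
preimage in $G$ of the relevant unipotent normal subgroup. The quiver
of $B_0(Q)$ is 2-regular and has a two-dimensional simple module as a
vertex. By Lemmas \ref{oct}(2) and \ref{wild}(1), $\dim H^1(U,k)=2$.
Hence $G$ is octahedral.

From now on, $K\neq1$ or $Q$ is constant. By Lemma \ref{groups}(5), $K$
acts faithfully on $V$. If $K\neq1$, then $V^K=0$ because $V$ is
simple. In that case, for a $Q/K$-module $Y$ and a character $\chi$ of
$Q/K$, all groups $\Ext^i_Q(Y,V\otimes\chi)$ vanish. Therefore
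\begin{equation}\label{ext}
\Ext^1_G(Y,V\otimes\chi)\cong\Hom_Q(Y,\End(V)\otimes\chi).
\end{equation}
In particular there is an arrow $k\to V$. By Lemma \ref{wild}(1),
\begin{equation}\label{noreg}
\text{if $K\neq1$, the quiver of $B_0(Q/K)$ has no 2-regular subquiver.}
\end{equation}

\emph{Case 1: $m=1$.} Here $Q$ embeds in $(Q/K)\times\mathbb G_m$. If
$Q/K$ is trigonalizable, then so is $G$. By \eqref{noreg}, the only
other possibility is that $\Gamma=Q/K$ is constant. A Sylow 2-subgroup
$T$ of $G(k)$ centralizes $N$. Since $N\times T$ has complexity at most
2, $T$ is cyclic or generalized quaternion. The group $\Gamma$ has no
nontrivial normal subgroup of odd order. If $T$ is cyclic, then
$\Gamma\cong T$ by Burnside's theorem, and $G$ is trigonalizable.

Suppose that $T$ is generalized quaternion. By the Brauer--Suzuki
theorem \cite{BS}, its involution $z$ is central in $\Gamma$, hence in
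$Q$. The group $T$ acts trivially on $N$ and on $G^0/N=K^0$, so it acts
on $G^0$ through a commutative group. As $z\in[T,T]$, it follows that
$z$ is central in $G$. But then $G/\langle z\rangle$ contains
$N\times\Z_2^2$, of complexity 3. This is a contradiction.

\emph{Case 2: $m=2$.} We first show that the kernel $Q_0$ of the action
of $Q$ on $V$ is trivial. The order of $Q_0(k)$ is odd, since otherwise
$G$ contains $N\times\Z_2$. Suppose $Q_0^0\neq1$. Then $K\neq1$, and
$Q_0^0$ contains a minimal normal subgroup $A$ of $Q$. As
$K\cap Q_0=1$, the group $A$ is unipotent and commutes with $K$. Let
$E\subset G$ be the preimage of some $\alpha_2\subset A$. Then $N$ is
central in $E$, and $K$ acts on $E$. Choose a $K$-invariant $t\in J_E$
with $kE=kN\oplus kN\,t$. We see that $E$ is commutative. Moreover
$t^2=a+bt$ with $a,b\in J_N^K\subset J_N^2$. Hence $\dim J_E/J_E^2=3$,
contrary to Lemma \ref{groups}(2). So $Q_0$ is linearly reductive, and
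$Q_0=1$.

Thus $Q\subset\GL(V)$. A Sylow 2-subgroup $T$ of $Q(k)=G(k)$ is
elementary abelian and fixes a nonzero vector of $V$. So $G$ contains
$\alpha_2\times T$, and $|T|\leq2$. Suppose that $Q^0$ is
multiplicative. Since $Q(k)$ has a normal 2-complement, $Q$ has a
linearly reductive, hence diagonalizable, subgroup of index $|T|$. As
$V$ is simple, $|T|=2$, and $G$ is octahedral.

Suppose finally that $Q^0$ is not multiplicative. Then $K\neq1$. By
induction and \eqref{noreg}, $Q/K=\bar U\rtimes M$ is trigonalizable
and $k\bar U=k[t]/(t^n)$. The commutative group $\bar U$ is not
constant, and its algebra has one generator, so it is infinitesimal.
Hence $|Q(k)|$ is odd. If $K$ were not scalar, $Q$ would then preserve
its two eigenlines. So $K$ is the group of scalars in $Q$, and
$\bar U\subset\mathrm{PGL}(V)$.

Assume that $\End(V)^{\bar U}$ contains a non-scalar matrix. The
preimage of $\bar U$ in $Q$ lies in the centralizer of this matrix,
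which is $\mathbb G_m^2$ or $\mathbb G_m\times\mathbb G_a$. So
$\bar U\subset\mathbb G_a$. As $k\bar U$ has one generator,
$\bar U=\alpha_2$, and its preimage is $K\times C$ with
$C\cong\alpha_2$. The preimage of $M$ is linearly reductive of index 2.
Thus $G$ is octahedral.

Otherwise $\End(V)$ is a uniserial $k[t]$-module of length 4, and the
modules $V\otimes\chi$ are pairwise non-isomorphic. Consider the
$G$-modules that are extensions of a $Q/K$-module by a direct sum of
modules $V\otimes\chi$. They are the modules over a factor algebra of
$kG$. By \eqref{ext}, its quiver consists of the arrows $t$ of $k(Q/K)$
and one arrow $\beta\colon\chi\to V\otimes\chi$ for each $\chi$. Its
relations are $t^n=0$ and $\beta t^4=0$, where $n\geq4$. The
$\Z$-covering of its block containing $k$ therefore contains the
following tree, without relations:
\[
\begin{array}{ccccccc}
2&\xrightarrow{\;t\;}&4&\xrightarrow{\;t\;}&4&\xrightarrow{\;t\;}&2\\
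\downarrow&&\downarrow&&\downarrow&&\\
1&&2&&2&&
\end{array}
\]
The displayed vector has $q(d)=-1$, a contradiction.
\end{proof}

\begin{theorem}\label{solvable}
Let $G^0$ be solvable and $G_{\lr}=1$. Then $B_0(G)$ is non-wild if and
only if $G$ satisfies \emph{(I)} or \emph{(II)}.
\end{theorem}

\begin{proof}
Under (I), every $G$-module $Y$ is a direct summand of
$Y\otimes(kG\otimes_{kP}k)\cong kG\otimes_{kP}Y$. So $kG$ is non-wild
by Lemmas \ref{type}(2) and \ref{small}(3). Under (II), it is non-wild
by Proposition \ref{cover}.

Conversely, apply Proposition \ref{structure}. If $G$ is constant, its
Sylow 2-subgroups are small \cite{BD}, and (I) holds. If
$G=U\rtimes M$ is trigonalizable, then $kG\otimes_{kU}k=kM$ is
semisimple, and Proposition \ref{cover} gives (I) or (II). If $G$ is
octahedral, Lemmas \ref{oct}(1) and \ref{octwild} give (I).
\end{proof}

\begin{example}
Let $\mathfrak q\subset\mathfrak{gl}_2$ be spanned by the diagonal
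matrices and the matrix
$u=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The
restricted Lie algebra $\mathfrak q\ltimes k^2$, with trivial $2$-map on
$k^2$, defines an octahedral group. Here $\Lie P$ is the Heisenberg
algebra spanned by $u+1$ and $k^2$, and $P$ is small. So this solvable
Lie algebra is tame, although it is not supersolvable.
\end{example}

\begin{example}
Let $\fg$ have basis $h,x,y,z$, with $[h,y]=y$, all other brackets of
distinct basis elements zero, $h^{[2]}=h$, $x^{[2]}=y^{[2]}=z$ and
$z^{[2]}=0$. It satisfies (II), so it is tame. The ideal spanned by
$x,y,z$ has the wild restricted enveloping algebra $k[x,w]/(x^4,w^2)$,
where $w=x+y$.
\end{example}

\section{Classification--General Case}

\subsection{The non-solvable composition factor}
Up to isomorphism there is one simple Lie algebra $\fs$ of dimension 3
over $k$ \cite[Section I.4]{J}. It has a basis $e,f,h$ with
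\[
[e,f]=h,\qquad[h,e]=e,\qquad[h,f]=f.
\]
Decomposing a derivation under $\ad h$, one finds that $\fo=\Der\fs$
has the basis $e,f,h,e^{[2]},f^{[2]}$. It has trivial centre, and
$\dim\cV(\fo)=2$. Let $O$ be the automorphism group scheme of $\fs$,
which is also that of $\fo$. Its Frobenius kernel is $O_1$.

\begin{lemma}\label{aut}
The stabilizer of $h$ in $O$ is $\SL_2=\SL(ke+kf)$. Moreover
$O=O_1\cdot\SL_2$, and $O/O_1$ is the Frobenius twist of $\SL_2$.
\end{lemma}

\begin{proof}
The first assertion is immediate from the brackets. The characteristic
polynomial of $\ad(ae+bf+ch)$ is $T^3+c^2T$. So the Frobenius image of
a point of $O$ preserves the linear form $c$. It then preserves the
kernel of $c$ and the bracket of this kernel with itself, and hence
fixes $h$. Thus $O$ and $\SL_2$ have the same Frobenius image.
\end{proof}

\begin{lemma}\label{rank}
Let $\fg$ be a restricted Lie algebra and $x\in\cV(\fg)$. Then
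$\operatorname{rank}(\ad x)\leq\dim\cV(\fg)$.
\end{lemma}

\begin{proof}
Choose a complement $W$ of $\ker(\ad x)$. The variety
$\{y\mid y^{[2]}\in W\}$ contains $x$ and is defined by
$\dim\fg-\dim W$ equations. So it has dimension at least $\dim W$ at
$x$. For $y$ near $x$, the map $\ad y$ is injective on $W$. Since
$[y,y^{[2]}]=0$, the variety agrees with $\cV(\fg)$ near $x$.
\end{proof}

\begin{proposition}\label{minimal}
Let $B_0(G)$ be non-wild, and let $N\subset G^0$ be a non-commutative
minimal normal subgroup of $G$. Then $N\cong O_1$.
\end{proposition}

\begin{proof}
The algebra $\fn=\Lie N$ has trivial centre and $\dim\cV(\fn)\leq2$.
Let $\fa$ be a simple $G^0$-submodule of $\fn$. It is an ideal. Its
distinct $G(k)$-conjugates commute, and together they generate $\fn$ as
a restricted Lie algebra. Hence $\fa$ is not abelian, so
$\fa=[\fa,\fa]$. Also, the restricted subalgebra $\fg$ generated by
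$\fa$ acts faithfully on $\fa$.

\emph{Step 1: $\fa$ is simple.} Let $\bar\fa$ be a simple quotient of
$\fa$, so that $\dim\bar\fa\geq3$. Let $\mathcal O$ be the coordinate
ring of $G^0$, with maximal ideal $\fm$. The coaction gives a Lie
homomorphism $\phi\colon\fa\to\bar\fa\otimes\mathcal O$. Its kernel is
$G^0$-stable, hence zero. Suppose $\fa\neq\bar\fa$, and take the
largest $j\geq1$ for which
$\mathfrak t=\phi^{-1}(\bar\fa\otimes\fm^j)$ is nonzero. Then
$\mathfrak t$ is an abelian ideal of $\fa$. As an $\fa$-module it
embeds in $\bar\fa\otimes\fm^j/\fm^{j+1}$, so $\dim\mathfrak t\geq3$.
For $t\in\mathfrak t$, the map $(\ad t)^2$ vanishes on $\fa$, and so
$t^{[2]}=0$. This contradicts $\dim\cV(\fn)\leq2$.

Consequently every nonzero ideal of $\fg$ contains $\fa$.

\emph{Step 2: $\fg$ is an irreducible restricted subalgebra of
$\mathfrak{sl}_3$.} As $\fg$ is not a torus, there is a nonzero
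$x\in\cV(\fg)$. Its centralizer $\mathfrak c$ is a restricted
subalgebra not containing $\fa$. It has codimension at most 2 by Lemma
\ref{rank}. So $u(\fg)\otimes_{u(\mathfrak c)}k$ has dimension at most
4, has a trivial quotient, and is not killed by $\fa$. Since $\fa$ is
perfect, it acts nontrivially on some composition factor, of dimension
at most 3. This factor is faithful for $\fg$. Its dimension is 3,
because $\mathfrak{gl}_2$ is solvable. Traces vanish on $\fa$, and
hence on $\fg$.

\emph{Step 3: $\dim\fa=3$.} By Engel's theorem, $\fg$ contains an
element that is not nilpotent, and therefore a nonzero idempotent
matrix $h$. It has trace zero, so $k^3=W\oplus k$, where $W=\operatorname{im}h$ has
dimension 2. Let $\fg=\fg_0\oplus\fg_1$ be the eigenspace decomposition
for $\ad h$. Then $\fg_0$ is block diagonal and
$\fg_1\subset W\oplus W^*$. If $W'$ is the projection of $\fg_1$ to
$W$, then $W'\oplus k$ is $\fg$-stable. So $W'=W$. Dually, $\fg_1$
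projects onto $W^*$.

If $\dim\fg_1\geq3$, there is a nonzero $y\in\fg_1\cap W$, and
$y^{[2]}=0$. The space $[y,\fg_1]\subset\fg_0$ has dimension 2, and
$[y,h]=y$. This contradicts Lemma \ref{rank}. Thus $\dim\fg_1=2$. The
ideal $\fg_1+[\fg_1,\fg_1]$ has dimension at most 3 and contains $\fa$.

Therefore $\fa\cong\fs$ and $\fg\cong\fo$. Since
$\dim\cV(\fo\times\fo)=4$, there is only one conjugate of $\fa$, and
$\fn=\fg$.
\end{proof}

\begin{proposition}\label{core}
Let $G_{\lr}=1$ and $B_0(G)$ be non-wild. Suppose that the last term
$N$ of the derived series of $G^0$ is nontrivial. Then $N$ has height
one, its centre $Z$ is unipotent, $N/Z\cong O_1$ and $C_G(N)=Z$.
\end{proposition}

\begin{proof}
Choose a chief series of $G$ through $N$. Let $A/B$ be a
non-commutative factor with $A\subset N$. By Proposition \ref{minimal},
$A/B\cong O_1$. Let $R/B$ be its centralizer in $G/B$. As
$O_1\times R/B$ has complexity at most 2, the group $R/B$ is linearly
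reductive. By Lemma \ref{aut}, $G/AR$ embeds in $\SL_2$. Hence
$(G/A)^0$ is solvable, and $A=N$.

Since $N$ is perfect, its top factor $N/B$ is non-commutative. All
factors below $B$ are commutative, so they are multiplicative or equal
to $\alpha_2^m$ with $m\leq2$. The perfect connected group $N$ acts
trivially on each of them, by rigidity of multiplicative groups and
Lemma \ref{groups}(3). A group acting trivially on the factors of a
normal series acts through a solvable quotient. So $N$ centralizes $B$,
and $B=Z$. This group is unipotent because $G_{\lr}=1$.

Commutation with a point of $R$ is a homomorphism from $N$ to $Z$, and
is therefore trivial. So $R=C_G(N)$. Lemma \ref{groups}(5) gives $R=Z$.
Finally, the Frobenius map of $N$ takes values in the Frobenius twist
of $Z$, so it is trivial.
\end{proof}

\subsection{Passing to a centralizer}\label{transfer}
Let $G_{\lr}=1$, and let $N$ be a perfect normal subgroup of height one
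with centre $Z$, such that $N/Z\cong O_1$ and $C_G(N)=Z$. Then $Z$ is
unipotent, and $G/Z$ embeds in $O$. Put $\fn=\Lie N$. The element
$h\in\fo$ has a unique lift $\tilde h\in\fn$ with
$\tilde h^{[2]}=\tilde h$, and uniqueness persists under base
extension. Let $\mu\cong\mu_2$ be the corresponding subgroup of $N$.
Then $C_G(\mu)$ is the preimage of $\SL_2\subset O$, and
$G=N\,C_G(\mu)$ by Lemma \ref{aut}. Put
\[
H=C_G(\mu)/\mu.
\]

Decompose $\fn=\fn_0\oplus\fn_1$ under $\ad\tilde h$. The plane $\fn_1$
maps isomorphically onto $ke+kf$. From now on, $e,f$ is any basis of
$\fn_1$ for which $w=[e,f]+\tilde h$ lies in $\Lie Z$. With $E=e^{[2]}$
and $F=f^{[2]}$, we have
\[
[E,f]=e,\qquad[F,e]=f,\qquad[E,F]=\tilde h+w.
\]
The group $C_G(\mu)$ acts on $\fn_1$ through $\SL_2$, and so fixes $w$.
Since $N$ is perfect, $e,f$ generate $\fn$ as a restricted Lie algebra.
Hence $E,F$ generate $\fn_0$.

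Let $W$ be the normal subgroup of $H$ of height one with Lie algebra
$\fn_0/k\tilde h$. It is unipotent, and $V=J_W/J_W^2$ has basis $E,F$.
The group $Q=H/W\cong G/N$ embeds in $\SL(V)\cong O/O_1$. It follows
that $H^0$ is solvable. Also $H_{\lr}=1$, since $H_{\lr}$ commutes with
$W$ and therefore lies in $W$. Put $I=J_W\,kH$.

\begin{lemma}\label{morita}
There is a derivation $\delta=\delta^2$ of $kH$ such that $kG$ is
Morita equivalent to $kH\#(\Z/2)$, for the grading by the eigenspaces
of $\delta$. The trivial module corresponds to a graded trivial module.
Moreover:

\emph{(1)} $\delta(kH)\subset I$, and $\delta$ is the identity on
$I/I^2$;

\emph{(2)} $\delta(kU)\subset J_W\,kU$ for every subgroup $U\supset W$;

\emph{(3)} $\delta$ can be chosen to vanish on $kM$, for any given
linearly reductive subgroup $M\subset H$.
\end{lemma}

\begin{proof}
The idempotent $\varepsilon=1+\tilde h\in kG$ projects onto
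$\mu$-invariants. Suppose that it kills a module. Then $e$ and $f$ act
as zero, because they interchange the eigenspaces of $\tilde h$. But
$[e,f]=\tilde h+w$ acts invertibly, so the module is zero. Hence $kG$
is Morita equivalent to $B=\varepsilon\,kG\,\varepsilon$. The elements
$1,e,f,ef$ form a basis of $kG$ over $kC_G(\mu)$. Therefore
\[
B=kH\oplus kH\,\theta,\qquad\theta=ef\varepsilon.
\]

Using $fe=ef+\tilde h+w$, we compute in $B$:
\[
\theta^2=EF+(1+w)\theta,\qquad[\theta,E]=E,\qquad[\theta,F]=F.
\]
If a point $g$ of $C_G(\mu)$ sends $e,f$ to $ae+bf,\ ce+df$, then
$ad+bc=1$, and
\[
g\theta g^{-1}=\theta+ac\,E+bd\,F+bc\,w.
\]
Applying this to the generic point of a subgroup $U\supset W$ of $H$
gives $[\theta,kU]\subset J_W\,kU$.

The element $w$ is nilpotent and central in $B$, and it equals
$[E,F]\in J_W^2$. Put $\theta_1=(1+w)^{-1}\theta$ and
$\Omega=(1+w)^{-2}EF\in J_W^2$. Then $\theta_1^2=\theta_1+\Omega$. So
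for large $n$,
\[
\eta=\theta_1^{2^n}=\theta_1+\Omega+\Omega^2+\Omega^4+\cdots
\]
is an idempotent, and $B=kH\oplus kH\,\eta$. The derivation
$\delta=\ad\eta$ preserves $kH$ and satisfies $\delta^2=\delta$. The
eigenspaces of $\eta$ identify $B$-modules with graded $kH$-modules.

The formulas above give (2), and $\delta(E)\equiv E$,
$\delta(F)\equiv F$ modulo $J_W^2$. This proves (1). For (3), the
preimage of $M$ in $C_G(\mu)$ is linearly reductive, so we may choose
$e,f$ to be weight vectors for it. Then $M$ fixes $\theta$, and hence
$\eta$.
\end{proof}

\begin{proposition}\label{reduce}
$B_0(G)$ is non-wild if and only if $H$ satisfies \emph{(I)} or
\emph{(II)}.
\end{proposition}

\begin{proof}
``$\Longleftarrow$'' The algebra $kH$ is non-wild by the proof of
Theorem \ref{solvable}. Hence so are $kH\#(\Z/2)$ and $kG$.

``$\Longrightarrow$'' We distinguish three cases.

\emph{Case 1: $Q$ contains the centre $\mu_2$ of $\SL(V)$.} By Lemma
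\ref{groups}(4), this centre lifts to a subgroup $M\cong\mu_2$ of $H$.
Let $h'$ be the nonzero idempotent in $\Lie M$, and choose $\delta$
with $\delta(h')=0$. Both $\delta$ and $\ad h'$ are zero on $kH/I=kQ$
and the identity on $I/I^2$. They commute, so their sum is an
idempotent derivation that vanishes on all $I^j/I^{j+1}$. It is
therefore zero. Thus $\eta+h'$ is a central idempotent, and
$B\cong kH\times kH$. So $B_0(G)$ is Morita equivalent to $B_0(H)$, and
Theorem \ref{solvable} applies.

\emph{Case 2: $V$ is not simple.} Then $H=U\rtimes M$ is
trigonalizable, with $W\subset U$. Let $X$ be the character group of
$M$. By Lemma \ref{morita}, $B=kU\#(X\times\Z/2)$. By Proposition
\ref{cover}, either $U$ is small, which gives (I), or $(*)$ holds for
this grading. In the second case we show that $x$ and $y$ are both odd.
Their degrees in $X$ then differ, which gives (II).

They are not both even, since $\delta\neq0$ on $kU$. Suppose that $x$
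is even and $y$ is odd, and put $\Lambda=kU/J_W^2\,kU$. The even part
of $\Lambda$ has dimension $|U/W|$. The odd part is the ideal
$J_W\Lambda$, which has square zero and dimension $2|U/W|$. But
$\gr\Lambda$ is commutative and generated by $x,y$, with $y^2=0$. So
its odd part is $y$ times its even part. This contradicts the
dimensions.

\emph{Case 3: $V$ is simple and $\mu_2\not\subset Q$.} Suppose
$Q^0\neq1$. A minimal normal subgroup of $Q$ inside $Q^0$ is
commutative. It is not unipotent, since $V$ is faithful and simple. So
it is multiplicative and contains the centre of $\SL(V)$, which is
excluded. Hence $Q$ is constant, and $Q\cong G(k)$.

A Sylow 2-subgroup $T$ of $G(k)\subset\SL_2(k)$ is elementary abelian.
It fixes a nonzero $v\in ke+kf$, and so it fixes the nonzero element
$v^{[2]}\in\cV(\fo)$. Thus $G/Z$ contains $\alpha_2\times T$, and
$|T|\leq2$. As in the proof of Proposition \ref{structure}, $H$ is
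octahedral.

Since $\delta(kH)\subset\rad kH$, the indecomposable projective
$B$-modules are the graded lifts of those of $kH$, with the same
radical layers. So the quiver of $B$ is 2-regular, and the numbers
$r(S)$ are those of $kH$. If the subgroup $P$ of $H$ were not small,
Lemmas \ref{octwild} and \ref{wild}(2) would make $B_0(G)$ wild. Hence
$H$ satisfies (I).
\end{proof}

We can now answer Problem 1.1.

\begin{theorem}\label{main}
Let $G$ be a finite group scheme over an algebraically closed field of
characteristic $2$.

\emph{(1)} $B_0(G)$ is non-wild if and only if $G/G_{\lr}$ satisfies
\emph{(I)}, \emph{(II)} or \emph{(III)}.

\emph{(2)} Among these groups, $B_0(G)$ is of finite type if
$G/G_{\lr}$ satisfies \emph{(I)} with $kP$ generated by one element,
and it is tame otherwise.
\end{theorem}

\begin{proof}
We may assume $G_{\lr}=1$.

(1) Conditions (I) and (II) are sufficient by the first paragraph of
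the proof of Theorem \ref{solvable}. Condition (III) is sufficient by
Proposition \ref{reduce}. Necessity is Theorem \ref{solvable} when
$G^0$ is solvable, and follows from Propositions \ref{core} and
\ref{reduce} otherwise.

(2) If (I) holds with $kP$ generated by one element, then $kG$ is of
finite type by Lemma \ref{type}(2). Conversely, let $B_0(G)$ be of
finite type. Then $G$ has complexity at most 1. Proposition \ref{core}
shows that $G^0$ is solvable, since otherwise $O_1$ is a subgroup of a
factor group of $G$ with representation-finite principal block. The
quiver of $B_0(G)$ has no 2-regular subquiver. By Proposition
\ref{structure}, either $G=U\rtimes M$ with $\dim J_U/J_U^2\leq1$, or
$G$ is constant. In the latter case its Sylow 2-subgroups are cyclic,
by Higman's theorem \cite{Hi}.
\end{proof}

\begin{example}
For $G=O_1$ we have $H=\alpha_2^2$, which recovers the tameness of
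$u(\fo)$ from \cite{ABDF}. More generally, let $G$ be the preimage in
$O$ of a finite subgroup $Q\subset O/O_1$. Then $H$ is an extension of
$Q$ by $\alpha_2^2$. If $Q$ is diagonalizable, or unipotent of order 2,
then $H$ satisfies (I), and $kG$ is tame.
\end{example}

\begin{remark}
(1) Together with \cite{F1}, Theorem \ref{main} determines the finite
group schemes with tame principal block in every characteristic. The
finite type part of (2) is covered by \cite{FV}.

(2) When $G_{\lr}=1$, the proofs show that a non-wild principal block
forces all blocks of $kG$ to be non-wild. We make no claim about the
other blocks when $G_{\lr}\neq1$.

(3) Conditions (I) and (II) involve the unipotent subgroup only through
its abelianization or its quadratic relations. We have not listed these
unipotent groups up to isomorphism.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABDF} N. Andruskiewitsch, D. Bagio, S. Della Flora, D.
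Fl\^ores, On the Drinfeld double of the restricted Jordan plane in
characteristic 2, J. Pure Appl. Algebra 228 (2024).

\bibitem{BEPW} P. A. Bergh, K. Erdmann, J. Y. Plavnik, S. Witherspoon,
On the representation type of a finite tensor category,
arXiv:2509.20853.

\bibitem{BD} V. Bondarenko, Y. Drozd, Representation type of finite
groups, J. Soviet Math. 20 (1982), 2515--2528.

\bibitem{BS} R. Brauer, M. Suzuki, On finite groups of even order whose
2-Sylow group is a quaternion group, Proc. Nat. Acad. Sci. USA 45
(1959), 1757--1759.

\bibitem{CB} W. Crawley-Boevey, Functorial filtrations II: clans and
the Gelfand problem, J. London Math. Soc. 40 (1989), 9--30.

\bibitem{DG} M. Demazure, P. Gabriel, Groupes alg\'ebriques I, Masson,
1970.

\bibitem{DS1} P. Dowbor, A. Skowro\'nski, On Galois coverings of tame
algebras, Arch. Math. 44 (1985), 522--529.

\bibitem{DS2} P. Dowbor, A. Skowro\'nski, On the representation type of
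locally bounded categories, Tsukuba J. Math. 10 (1986), 63--72.

\bibitem{Dr} Y. Drozd, Tame and wild matrix problems, Amer. Math. Soc.
Transl. 128 (1986), 31--55.

\bibitem{F1} R. Farnsteiner, Polyhedral groups, McKay quivers, and the
finite algebraic groups with tame principal blocks, Invent. Math. 166
(2006), 27--94.

\bibitem{F2} R. Farnsteiner, Tameness and complexity of finite group
schemes, Bull. London Math. Soc. 39 (2007), 63--70.

\bibitem{FS1} R. Farnsteiner, A. Skowro\'nski, Classification of
restricted Lie algebras with tame principal block, J. Reine Angew.
Math. 546 (2002), 1--45.

\bibitem{FS2} R. Farnsteiner, A. Skowro\'nski, The tame infinitesimal
groups of odd characteristic, Adv. Math. 205 (2006), 229--274.

\bibitem{FV} R. Farnsteiner, D. Voigt, On cocommutative Hopf algebras
of finite representation type, Adv. Math. 155 (2000), 1--22.

\bibitem{Ge} C. Geiss, On degenerations of tame and wild algebras,
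Arch. Math. 64 (1995), 11--16.

\bibitem{GP} C. Geiss, J. A. de la Pe\~na, An interesting family of
algebras, Arch. Math. 60 (1993), 25--35.

\bibitem{Hi} D. Higman, Indecomposable representations at
characteristic $p$, Duke Math. J. 21 (1954), 377--381.

\bibitem{HL} H.-L. Huang, G. Liu, On the structure of tame graded basic
Hopf algebras II, arXiv preprint, 2009.

\bibitem{J} N. Jacobson, Lie algebras, Interscience, 1962.

\bibitem{Pe} J. A. de la Pe\~na, On the dimension of the
module-varieties of tame and wild algebras, Comm. Algebra 19 (1991),
1795--1807.

\bibitem{Ri} C. M. Ringel, The indecomposable representations of the
dihedral 2-groups, Math. Ann. 214 (1975), 19--34.

\bibitem{SFB} A. Suslin, E. Friedlander, C. Bendel, Support varieties
for infinitesimal group schemes, J. Amer. Math. Soc. 10 (1997),
729--759.

\bibitem{T} O. Taussky, A remark on the class field tower, J. London
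Math. Soc. 12 (1937), 82--85.

\bibitem{YL} J. Yu, G. Liu, Coradically graded Hopf algebras of tame
corepresentation type, arXiv:2407.21389.

\end{thebibliography}
\end{document}
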